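# Sharp range, uniqueness and global attraction of the relapse cycle in the Kuznetsov tumour–immune model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapuz and Wechselberger proved that the Kuznetsov tumour–immune model has a stable relaxation oscillation for sufficiently small ε, with five parameters fixed at reference values. We treat all positive values of these parameters. For small ε, outside two arbitrarily narrow Hopf windows, we show that there is at most one periodic orbit in the whole phase space. We also obtain sharp existence thresholds, global convergence, and the asymptotic period. A second theorem gives a stable cycle without any smallness assumption, and applies at the model's actual value ε = 0.002.

## 1. Introduction

### The model

Effector cells $E$, tumour cells $M$ and conjugates $C$ evolve in $\mathbb R^3_+=[0,\infty)^3$ by

$$
\begin{aligned}
\dot E&=-R-\beta_1E+\varepsilon\big(\alpha_1+h(M)C\big),\\
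\dot M&=-R+F(M)-\gamma_2C,\\
\dot C&=R:=\varepsilon^{-2}(EM-\varepsilon C),
\end{aligned}\tag{1}
$$

where $F(M)=\beta_2M(1-M)$ and $h(M)=\alpha_2/(M+\delta)-\gamma_1$. This is the model of [1] in the form and scaling of [3]. The vector field in [3] is $\varepsilon^2(M+\delta)$ times ours, so the orbits are the same.

All parameters are positive. We always assume $\varepsilon\gamma_2+\varepsilon^2\gamma_1<1$, which says exactly that the dissociation rate constant $k_{-1}$ is positive. Put

$$
\kappa=\frac{\beta_2}{\gamma_2},\qquad q(M)=\beta_1-Mh(M),\qquad A(M)=\kappa(1-M)q(M),\qquad G=\alpha_1-A,
$$

$$
m_*=\frac{\beta_1(1+\kappa)}{\beta_2},\qquad \alpha_-=\max_{[1/2,1]}A,\qquad \alpha_0=A(0)=\kappa\beta_1,\qquad \alpha_*=A(\varepsilon m_*).
$$

The equilibria are $P_0=(\varepsilon\alpha_1/\beta_1,0,0)$ and the points $P(M)=(\varepsilon\kappa(1-M),\,M,\,\kappa M(1-M))$, where $M\in(0,1)$ is a zero of $G$. Note that $G'''>0$.

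### Previous results

Osojnik et al. [2] found oscillations by matched asymptotics and numerical bifurcation analysis. The best result I know of is the main theorem of Lapuz and Wechselberger [3, §5]. It fixes

$$
\alpha_2=0.6225,\quad\beta_2=0.9,\quad\gamma_1=0.8555,\quad\gamma_2=0.5505,\quad\delta=0.04038,\tag{2}
$$

and assumes $\beta_1\in(\beta^{\rm lower},\beta^{\rm sBT})\approx(0.024,0.533)$ and $\alpha_-<\alpha_1<\alpha_0-O(\varepsilon)$. It concludes that, for sufficiently small $\varepsilon$, there is a unique, exponentially stable relaxation oscillation.

The same paper sketches an extension up to $\beta_1\approx0.745$. It also locates a singular Hopf point at $\alpha_1\approx\alpha_0-c_*\varepsilon$, where

$$
c_*=\frac{\beta_1(\beta_2+\gamma_2)(\alpha_2+\delta\beta_1-\delta\gamma_1)}{\delta\gamma_2^2}=-m_*A'(0).
$$

### New results

**Theorem 1.** Fix any positive $\alpha_2,\beta_1,\beta_2,\gamma_1,\gamma_2,\delta$ and any $\eta\in(0,1)$. There are $\varepsilon_0,c>0$ such that (a)–(c) hold whenever $0<\varepsilon<\varepsilon_0$ and

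$$
\eta\le\alpha_1\le1/\eta,\qquad|\alpha_1-A(\tfrac12)|\ge\eta,\qquad|\alpha_1-\alpha_*|\ge\eta\varepsilon.\tag{H}
$$

**(a)** There is at most one periodic orbit $\Gamma$ in $\mathbb R^3_+$. Its nontrivial Floquet multipliers lie in $(0,e^{-c/\varepsilon}]$.

**(b)** $\Gamma$ exists if $\alpha_-<\alpha_1<\min(\alpha_0,\alpha_*)$, and only if $\alpha_-<\alpha_1<\alpha_*$. When $c_*>0$ these two conditions coincide.

**(c)** Suppose that $\alpha_1\ne\alpha_0$ and that the zeros of $G$ in $(0,1)$ are simple; this excludes at most three values of $\alpha_1$. Exclude also $\alpha_0<\alpha_1<\alpha_*$, which cannot occur when $c_*>0$. Then every solution converges to an equilibrium or to $\Gamma$. If $\Gamma$ exists, its basin is open and has full measure in $\mathbb R^3_+$.

**(d)** For fixed $\alpha_1\in(\alpha_-,\alpha_0)$, as $\varepsilon\to0$, we have $\max_\Gamma M\to1$ and $\min_\Gamma(M+C)=O(\varepsilon)$. The period $T$ satisfies

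$$
\varepsilon T\longrightarrow\kappa\int_{1/2}^1\frac{2M-1}{\alpha_1-A(M)}\,dM .
$$

To compare with [3], take the values (2), for which $c_*>0$ and $\alpha_->0$. Since $A(0)-A(M)=\kappa M(\beta_1+(1-M)h(M))$, the interval $(\alpha_-,\alpha_0)$ is nonempty for every $\beta_1>\max_{[1/2,1]}(M-1)h(M)=\beta^{\rm lower}$. No upper bound on $\beta_1$ is needed.

The condition $\beta_1<\beta^{\rm sBT}=\alpha_2/(1+2\delta)^2$ means $A'(\frac12)>0$, so it implies $A(\frac12)<\alpha_-$. In the setting of [3], for each $\eta>0$ and small $\varepsilon$, we therefore obtain:

- exactly one periodic orbit, of any kind, for $\alpha_-<\alpha_1\le\alpha_0-(c_*+\eta)\varepsilon$;
- no periodic orbit for $\alpha_0-(c_*-\eta)\varepsilon\le\alpha_1\le1/\eta$.

The second theorem does not require $\varepsilon$ to be small.

**Theorem 2.** Suppose that $\alpha_1<\alpha_0$, that $G$ has exactly one zero $M_e$ in $(0,1)$, that $G'(M_e)>0$, and that $P(M_e)$ has an eigenvalue with positive real part. Then there are finitely many periodic orbits, and at least one is orbitally asymptotically stable. Every solution with $M+C>0$ outside the one-dimensional stable manifold of $P(M_e)$ converges to a periodic orbit.

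The eigenvalue condition holds whenever

$$
M_e\big(1-2M_e-\varepsilon(1+\gamma_1/\beta_2)\big)\ge\varepsilon m_*.\tag{3}
$$

In particular, take (2) with the values $\beta_1=0.206$ and $\varepsilon=0.002$ of [3], for which $\alpha_-\approx0.106$. Then the conclusions hold for all $\alpha_-<\alpha_1\le0.308$.

This range contains the value $\alpha_1=0.25$ simulated in [3].

We do not count cycles inside the two windows excluded by (H), where [3] describes canard explosions. We do not compute $\varepsilon_0$, and Theorem 2 does not assert uniqueness.

**Method.** The starting point is that (1) is competitive in the variables $(E,M,-C)$. Such structure has been used for other models, for example in [8, 9], and projecting unordered sets to a plane is an idea of Hirsch [4]. We use the total populations as coordinates, as in [2]. A Riccati transformation then gives an exact second-order equation along every orbit of the attractor. Its estimates are uniform up to the boundary of the octant, so no blow-up is needed.

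## 2. Competitive structure and proof of Theorem 2

Write

$$
x=M+C,\quad y=E+C,\quad J=E+M+\varepsilon,\quad\Psi(M)=F(M)+\gamma_2M .
$$

Then

$$
p:=\dot x=F(M)-\gamma_2C=\Psi(M)-\gamma_2x,\qquad\dot y=-\beta_1E+\varepsilon(\alpha_1+hC).\tag{4}
$$

The octant is forward invariant. Solutions with $x=0$ converge to $P_0$, and all others enter the open octant at once.

The function $\Psi$ is bounded above, and $\dot y\le-\beta_1y+(\beta_1+\varepsilon\alpha_2/\delta)x+\varepsilon\alpha_1$. Hence there is a compact global attractor $\mathcal A$. It attracts bounded sets, is the union of all bounded entire orbits, and is bounded uniformly for bounded $\varepsilon,\alpha_1$. The set $\mathcal A'=\mathcal A\setminus\{P_0\}$ lies in the open octant.

In the open octant, $\partial_M\dot E$ and $\partial_E\dot M$ are negative, and the other four off-diagonal derivatives are positive. So in the variables $(E,M,-C)$ all off-diagonal derivatives are negative: the system is competitive and irreducible. We use three results about such systems on an open convex subset of $\mathbb R^3$.

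- **(C1)** A compact limit set containing no equilibrium is a periodic orbit [4], [5, Ch. 3, Thm. 4.1].
- **(C2)** Suppose the only equilibrium is hyperbolic, with one-dimensional stable manifold tangent to a positive vector. Then every precompact forward orbit outside that manifold converges to a periodic orbit [5, Ch. 3, Thm. 4.2].
- **(C3)** Suppose the system is analytic, all orbits eventually stay in one compact subset of the domain, and the only equilibrium is unstable with negative Jacobian determinant. Then there are finitely many periodic orbits, and at least one is orbitally asymptotically stable [6, Thm. 1.2].

**Lemma 3.** If $\alpha_1<\alpha_0$, there is $x_0>0$ such that $\liminf_{t\to\infty}x(t)\ge x_0$ whenever $x(0)>0$.

*Proof.* For small $\nu>0$ let $u=M+(1-\varepsilon\gamma_2-\nu)C$. Then

$$
\dot u=M\big(\beta_2(1-M)-\gamma_2E/\varepsilon-\nu E/\varepsilon^2\big)+\nu C/\varepsilon .
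$$

Suppose $\limsup x$ is below a sufficiently small constant. By (4), $E$ is eventually below a fixed number smaller than $\varepsilon\kappa$. Then $u$ grows exponentially, a contradiction.

So $\limsup x$ has a uniform positive lower bound. For a semiflow with a compact global attractor and with $\{x>0\}$ forward invariant, this implies a uniform positive lower bound on $\liminf x$ [7, Ch. 4]. ∎

In the coordinates $(x,y,C)$ the Jacobian is

$$
\begin{pmatrix}F'&0&-\Psi'\\-k&-\beta_1&N\\E/\varepsilon^2&M/\varepsilon^2&-J/\varepsilon^2\end{pmatrix},
\qquad k=-\varepsilon h'C\ge0,\quad N=\beta_1+\varepsilon h+k.\tag{5}
$$

At $P(M)$, its determinant and the sum $s_2$ of its principal $2\times2$ minors are given by

$$
\det=-\gamma_2MG'(M)/\varepsilon,\qquad
\varepsilon^2s_2=-(M+\varepsilon+\varepsilon^2\beta_1)F'+(\gamma_2+\beta_1)E+\varepsilon q-kM.\tag{6}
$$

*Proof of Theorem 2.* The determinant at $P(M_e)$ is negative, and some eigenvalue has positive real part. So one eigenvalue is negative and two have positive real part. By Perron–Frobenius, the negative one has a positive eigenvector in the variables $(E,M,-C)$.

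By Lemma 3, all interior orbits approach the compact subset $\mathcal A\cap\{x\ge x_0\}$ of the open octant. Hence (C2) and (C3) apply.

Now assume (3), so that $M=M_e<\frac12$. Using $E=\varepsilon\kappa(1-M)$ and $q\le\beta_1+\gamma_1M$ in (6), we get

$$
\varepsilon^2s_2\le-\beta_2\big[M(1-2M)-\varepsilon(1+\gamma_1/\beta_2)M-\varepsilon m_*\big]\le0 .
$$

Since $\det<0$, there is an eigenvalue $\lambda_1<0$ with $\lambda_2\lambda_3>0$. Then $s_2=\lambda_1(\lambda_2+\lambda_3)+\lambda_2\lambda_3\le0$ forces $\lambda_2+\lambda_3>0$.

For the numerical values, $A'$ is concave and $A'(0)<0<A'(\frac12)$. So $A$ first decreases and then increases on $[0,\frac12]$. For $\alpha_-<\alpha_1<\alpha_0$, it follows that $G$ has exactly one zero in $(0,1)$, with $G'>0$ there.

We have $A(0.00122)>0.3082$ and $A(0.1)<0$, so $M_e\in(0.00122,0.1)$. The left side of (3) is concave in $M_e$ and exceeds $0.001212$ at both endpoints, whereas $\varepsilon m_*<0.001207$. ∎

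## 3. The attractor is planar

From now on we assume (H) and take $\varepsilon$ small. The constants $c,L>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\eta$ and the six fixed parameters.

Let $\pi(E,M,C)=(x,y)$. A periodic orbit $\Gamma$ *surrounds* $e\in\mathcal A$ if $\pi e$ lies inside the curve $\pi\Gamma$.

**Lemma 4.**

1. For two points of $\mathcal A$, the differences $\Delta E,\Delta M,-\Delta C$ never have the same strict sign. In particular,
$$\Delta y=0\ \Rightarrow\ \Delta M\,\Delta C\ge0,\qquad\Delta x=0\ \Rightarrow\ \Delta M\,\Delta E\le0.\tag{7}$$
2. The map $\pi$ is injective on $\mathcal A$, with Lipschitz inverse.
3. If $\Gamma$ is periodic, the inside of the Jordan curve $\pi\Gamma$ lies in $\pi\mathcal A$, and $\Gamma$ surrounds a positive equilibrium.

*Proof.* 1. Suppose two points violate the claim. Neither can be $P_0$. The time-reversed system is cooperative, so by Kamke's comparison theorem any point of the coordinate box between them stays between their backward orbits. This box therefore lies in $\mathcal A$, and $\mathcal A$ has positive volume. That is impossible, since $\mathcal A$ is invariant and the divergence $F'-\beta_1-J/\varepsilon^2\le\beta_2-1/\varepsilon$ is negative.

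2. Since $\Delta E=\Delta y-\Delta C$ and $\Delta M=\Delta x-\Delta C$, part 1 gives $|\Delta C|\le\max(|\Delta x|,|\Delta y|)$.

3. Span $\Gamma$ by a continuous disc in the octant and move the disc by the flow. Its boundary remains $\Gamma$, so by degree theory its projection always covers the inside of $\pi\Gamma$. The disc approaches $\mathcal A$, which proves the first claim.

By part 2, $(\dot x,\dot y)$ is a Lipschitz vector field on $\pi\mathcal A$. It has a zero inside its closed orbit $\pi\Gamma$. By injectivity this zero lifts to an equilibrium, which has $x>0$. ∎

## 4. An exact second-order equation

On $\mathcal A'$ put $v=p/x=\frac d{dt}\log x$. By (4), $v=O(1)$, $\dot y=O(E+\varepsilon)$, and $\dot y\le L\varepsilon$.

**Lemma 5.** On $\mathcal A'$,

$$
E+\varepsilon=(1+O(\varepsilon))\,\varepsilon x/M.\tag{8}
$$

Along each orbit in $\mathcal A'$ there are functions $B,\chi,D$ of time such that, with $\Theta=\Psi'(M)B-\gamma_2$,

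$$
\dot M=Bp-\varepsilon\chi G(M),\qquad\dot p=\Theta p-\varepsilon\chi\Psi'(M)G(M),\tag{9}
$$

$$
\begin{gathered}
\chi=(1+O(\varepsilon))\frac MJ,\qquad B=\frac{M+\varepsilon-\varepsilon\beta_1/\gamma_2}{J}+O(\varepsilon),\\
D=F'-\frac{\Psi'E+\beta_1(E+\varepsilon)}J+O(\varepsilon).
\end{gathered}\tag{10}
$$

Moreover:

- On a nonconstant orbit, $p$ and $G(M)$ never vanish together.
- A periodic orbit of period $T$ has one nontrivial multiplier in $(0,e^{-T/(2\varepsilon)}]$, and the other is $\exp\oint D\,dt$.
- An equilibrium in $\mathcal A'$ has an eigenvalue at most $-1/(2\varepsilon)$, and the other two have sum $D$.

*Proof.* We have $\varepsilon^2\dot R=M\dot y+Ep-JR$. Hence $w=R/x$ satisfies

$$
\dot w=\varepsilon^{-2}J(-w+O(1))-vw .
$$

If $|w|$ ever exceeded a large constant, it would grow in backward time at exponential rate at least $1/(2\varepsilon)$. But $R$ is bounded and $1/x$ grows at rate at most $L$. So $R=O(x)$.

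Since $\varepsilon^2R=M(E+\varepsilon)-\varepsilon x$, this proves (8). In particular $x\le2MJ/\varepsilon$. From $\dot M=p-R$ and $\dot E=\dot y-R$ we see that $\dot M/M$, $\dot E/J$ and $\dot J/J$ are all $O(J/\varepsilon)$.

Along the orbit consider the Riccati system

$$
\begin{aligned}
\dot a&=\varepsilon^{-2}(E-Ja)-a(F'-\Psi'a)-b(Na-k),\\
\dot b&=\varepsilon^{-2}(M-Jb)+b(\Psi'a+\beta_1-Nb).
\end{aligned}
$$

Write $a=E/J+a_1$ and $b=(1+b_1)M/J$. For $|a_1|,|b_1|\le1$, the preceding bounds give

$$
\dot a_1=\varepsilon^{-2}J(-a_1+O(\varepsilon)),\qquad\dot b_1=\varepsilon^{-2}J(-b_1+O(\varepsilon)).
$$

So a square $|a_1|,|b_1|\le L\varepsilon$ is forward invariant, and by compactness it contains an entire solution. By Brouwer's theorem we may take this solution $T$-periodic on a periodic orbit, and constant at an equilibrium.

Let $(\xi_1,\xi_2,\xi_3)$ solve the variational equation with matrix (5), and put $\zeta=\xi_3-a\xi_1-b\xi_2$. The Riccati equations give

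$$
\dot\zeta=(-\varepsilon^{-2}J+\Psi'a-Nb)\,\zeta,
$$

with coefficient at most $-1/(2\varepsilon)$. The variational equation is thus block triangular in $(\xi_1,\xi_2,\zeta)$. Its planar block has trace $D:=F'-\Psi'a-\beta_1+Nb$, which satisfies (10).

The velocity is a bounded entire solution of the variational equation, so its $\zeta$ vanishes:

$$
R=ap+b\dot y .
$$

On a periodic orbit the planar block therefore has the multiplier 1. Liouville's formula now gives the claim about multipliers, and the claim about eigenvalues is immediate.

Finally, substitute $E=(\varepsilon C+\varepsilon^2R)/M$ and $C=(F-p)/\gamma_2$ in (4):

$$
\dot y=\varepsilon G(M)+\frac{\varepsilon q}{\gamma_2M}\,p-\frac{\varepsilon^2\beta_1}M(ap+b\dot y).
$$

Solve for $\dot y$, and use $\dot M=(1-a)p-b\dot y$ and $\dot p=\Psi'\dot M-\gamma_2p$. This gives (9) with

$$
\chi=\frac b{1+\varepsilon^2\beta_1b/M},\qquad B=1-a-\frac{\varepsilon\chi}M\Big(\frac q{\gamma_2}-\varepsilon\beta_1a\Big).
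$$

The estimates (10) follow because $q=\beta_1+O(M)$. If $p=G(M)=0$, then $\dot y=R=0$, so the point is an equilibrium. ∎

We use these equations in two regions.

**The upper region $M\ge\frac14$.** Here $E=O(\varepsilon)$ by (8), so

$$
B,\chi=1+O(\varepsilon),\qquad\Theta,D=F'(M)+O(\varepsilon),\qquad\dot C=p-\dot M=\varepsilon\big(\chi G(M)+O(p)\big).\tag{11}
$$

**The lower region** $\mathcal L=\mathcal A'\cap\{M\le\frac12,\ \gamma_2x\le\Psi(\frac12)\}$. On $[0,\frac12]$ we have $\gamma_2\le\Psi'\le\gamma_2+\beta_2$. Define $X\in(0,\frac12]$ by $\Psi(X)=\gamma_2x$. Then

$$
\Psi(M)=(1+v/\gamma_2)\Psi(X).
$$

Consequently $X\asymp x$, the difference $M-X=O(Xv)$ has the sign of $v$, and $\frac d{dt}\log X$ is $v$ times a positive factor $\asymp1$. Put

$$
\Theta_0(X)=\beta_2(1-2X)\,\frac{X-\varepsilon m_*}{X+\varepsilon(1+\kappa)} .
$$

**Lemma 6.** In $\mathcal L$ we can write

$$
\dot v=\Xi v-\sigma G(X),\qquad\sigma\asymp\frac\varepsilon{X+\varepsilon},\qquad\Theta,D,\Xi=\Theta_0(X)+O(|v|+\varepsilon).\tag{12}
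$$

If also $X\le\varepsilon$, then

$$
v=\gamma_2\frac{\varepsilon\kappa-E}{E+\varepsilon}+O(\varepsilon),\qquad D-v=-\beta_1+O(X/\varepsilon+\varepsilon).\tag{13}
$$

*Proof.* By (9),

$$
\dot v=(\Theta-v)v-(\varepsilon\chi\Psi'/x)\,G(M).
$$

Thus $\dot v,\Theta,D,\Theta_0$ are all bounded. If $|v|>\gamma_2/2$, set $\sigma=\varepsilon/(X+\varepsilon)$ and let the first equation in (12) define $\Xi$. The estimates are then trivial.

Suppose $|v|\le\gamma_2/2$. Then $M\asymp X$ and $x/M=1+\kappa+O(M+|v|)$. By (8), $J\asymp X+\varepsilon$ and $E=\varepsilon\kappa+O(J(|v|+\varepsilon))$. Substituting in (10), both $\Theta$ and $D$ equal

$$
\frac{MF'(M)-\varepsilon\beta_1(1+\kappa)}{M+\varepsilon(1+\kappa)}+O(|v|+\varepsilon)=\Theta_0(M)+O(|v|+\varepsilon).
$$

Since $M\Theta_0'(M)$ is bounded, we may replace $\Theta_0(M)$ by $\Theta_0(X)$. Set $\sigma=\varepsilon\chi\Psi'/x$. The term $\sigma(G(M)-G(X))=O(\varepsilon v)$ is absorbed into $\Xi v$.

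For (13), use $v=\Psi(M)/x-\gamma_2$ and $M\le x=O(X)$ in (8) and (10). ∎

Integrating (12) shows that, on any orbit segment in $\mathcal L$ along which $G(X)\le0$,

$$
\int\sigma|G(X)|\,dt\le L\Big(1+\int|v|\,dt\Big).\tag{14}
$$

Here $\int|v|\,dt$ is the total variation of $\log x$.

## 5. Following an orbit in the attractor

### Constants and barriers

By (H) there is a constant $0<\rho_0<\min(m_*/2,1/8)$ such that

- $|G|\ge\eta\varepsilon/2$ on $W_0=[\varepsilon(m_*-\rho_0),\varepsilon(m_*+\rho_0)]$;
- $|G|\ge\eta/2$ on $W_1=[\frac12-\rho_0,\frac12+\rho_0]$.

Choose a small $\rho\ll\rho_0$, put $\theta=\rho^3$, and then take $\varepsilon$ small in terms of $\rho$. The constants $c,L$ and those in $O(\cdot)$ do **not** depend on $\rho$; those in $O_\rho(\cdot)$ may. The symbol $o(1)$ refers to $\varepsilon\to0$ with $\rho$ fixed, uniformly under (H). Define

$$
X_\sharp=\begin{cases}\varepsilon(m_*+2\rho)&\text{if }|G(0)|\le\rho^5\quad\text{(Case I)},\\\varepsilon\rho^{-5}&\text{if }|G(0)|>\rho^5\quad\text{(Case II)}.\end{cases}
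$$

In Case II, $|G|\ge\rho^5/2$ on $[0,2X_\sharp]$. We record two facts about $G$.

**(G1)** $G$ has no zero in $[\varepsilon(m_*-\rho_0),(1+\rho)X_\sharp]$. In Case I this interval lies in $W_0$.

**(G2)** If $G$ vanishes in $[0,X_\sharp]$, then Case I holds and $G'\ne0$ on $[0,X_\sharp]$. Indeed, $|G(\varepsilon m_*)|\ge\eta\varepsilon$ and the mean value theorem give a point where $|G'|\ge c$. The interval has length $O(\varepsilon)$, and $G''$ is bounded.

Next,

$$
\sigma|G(X)|\le L\varepsilon|G(0)|/(X+\varepsilon)+L\varepsilon .
$$

This is $O(\rho^5)$ for $X\ge X_\sharp$, and in Case I for all $X$. Since $\rho^5\ll\rho\theta$, (12) gives the following at points of $\mathcal L$ with $|v|\le\theta$.

**(S+)** If $X_\sharp\le X\le\frac12-\rho$, then $\Theta,D,\Xi\ge c\rho$, and $v\dot v>0$ when $|v|=\theta$.

**(S−)** In Case I, if $X\le\varepsilon(m_*-\rho)$, then $\Theta,D,\Xi\le-c\rho$, and $v\dot v<0$ when $|v|=\theta$.

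Also, by (11), $\Theta,D\le-c\rho$ whenever $M\ge\frac12+\rho$.

In the rest of this section, orbits are nonconstant and lie in $\mathcal A'$. Let

$$
\mathcal K=\{|p|\le\sqrt\varepsilon\,|G(M)|\}.
$$

**Lemma 7.** In $\mathcal K$ we have $G(M)\ne0$ and $\frac d{dt}\log|G(M)|=O(\sqrt\varepsilon)$. Outside $\mathcal K$ and on its boundary,

$$
\dot p=(\Theta+O(\sqrt\varepsilon))p,\qquad\dot M=(B+O(\sqrt\varepsilon))p .
$$

An orbit cannot leave $\mathcal K$ in forward time while $\Theta\le-c\rho$, nor in backward time while $\Theta\ge c\rho$.

*Proof.* The first two sentences follow from Lemma 5. On the boundary of $\mathcal K$ they give $\frac d{dt}\log|p/G(M)|=\Theta+O(\sqrt\varepsilon)$. ∎

**Lemma 8.** Suppose $v=0$ at a point of $\mathcal L$, and $G$ has a zero $M'\in(X,X_\sharp]$. Then $M<M'$ at all later times.

*Proof.* By (G1) and (G2), Case I holds and $M'<\varepsilon(m_*-\rho_0)$. While $|v|\le\theta$ and $M\le M'$, the orbit is in $\mathcal L$ with $X\le\varepsilon(m_*-\rho)$. By (S−), $|v|$ cannot reach $\theta$. By Lemma 7 the orbit stays in $\mathcal K$, so $M$ cannot reach the zero $M'$. ∎

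### The five phases

Call a point of $\mathcal L$ a *start point* if $v\ge0$, $X\le X_\sharp$, and $G<0$ on $[X,X_\sharp]$. We follow an orbit from such a point through five phases. Phases 2 and 5 allow more general initial points, which we need in §7.

**Phase 1: take-off.** Begin at a start point. While $X\le(1+\rho)X_\sharp$ we have $G(X)<0$ and, after the initial time, $v>0$, because $\dot v>0$ at $v=0$. By (14), $X$ reaches $(1+\rho)X_\sharp$ in finite time.

Suppose $v<\theta$ throughout the passage across $[X_\sharp,(1+\rho)X_\sharp]$. Then $\dot v\ge c\rho v$, so $v$ gains at least $c\rho^2>\theta$, a contradiction.

The phase ends at the first point with $X\ge X_\sharp$ and $v\ge\theta$. There $x=O_\rho(\varepsilon)$. Also $v\ge0$ gives $x\le(1+\kappa)M$, so $E=O(\varepsilon)$ by (8). Hence $y=O_\rho(\varepsilon)$.

**Phase 2: growth.** Begin at any point of $\mathcal L$ with

$$
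X\ge X_\sharp,\qquad v\ge\theta,\qquad y\le\kappa(\tfrac14-\tfrac12\rho_0^2).
$$

The phase ends when $M=\frac12+\frac12\rho_0$. Since $\dot y\le L\varepsilon$, we have $C\le\kappa(\frac14-\frac13\rho_0^2)$ for a time $c/\varepsilon$. During that time,

$$
|M-\tfrac12|\le\tfrac12\rho_0\quad\Longrightarrow\quad p\ge\beta_2\rho_0^2/12\ \text{ and }\ \dot M>0.\tag{15}
$$

So within this phase, $v=\theta$ is possible only where $X_\sharp\le X\le M<\frac12-\frac12\rho_0$. There $\dot v>0$ by (S+). Thus $v\ge\theta$ throughout, and the phase lasts $O_\rho(\log\frac1\varepsilon)$.

**Phase 3: plateau.** This phase lasts until $M=\frac12+\rho$, possibly forever. We have $D<0$ throughout. By (15), $M\ge\frac12+\frac12\rho_0$ for an initial time $c/\varepsilon$. Hence

$$
\int_{\text{Phase 3}}D\,dt\le-c/\varepsilon,\qquad\text{with }c\text{ independent of }\rho.\tag{16}
$$

Since $\dot p=\Theta p+O(\varepsilon)$ and $\Theta\le-c\rho$, after a time $\varepsilon^{-1/2}$ we have

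$$
p=O_\rho(\varepsilon),\qquad C=\kappa M(1-M)+o(1),\qquad\dot C=\varepsilon(G(M)+o(1)).\tag{17}
$$

If the phase ends, then $C$ has a net increase during the last passage from $M=\frac12+2\rho$ to $M=\frac12+\rho$. Therefore $G>0$ on $W_1$.

Suppose the orbit came from a start point. At time $\varepsilon^{-1/2}$ into this phase, $C=o(1)$, so $M=1+o(1)$ and $G(M)=\alpha_1+o(1)$. The orbit is then in $\mathcal K$, and by Lemma 7, $G(M)>0$ for the rest of the phase. We conclude:

**(P)** After a start point, Phase 3 can end only if $\alpha_1>\alpha_-$. If $\alpha_1\le\alpha_-$, then $M$ eventually stays above the largest zero of $G$ in $(0,1)$.

**Phase 4: fold.** This phase begins at $M=\frac12+\rho$, $C=\kappa(\frac14-\rho^2)+o(1)$, with $G>0$ on $W_1$. It lasts until the orbit leaves the box

$$
|M-\tfrac12|\le2\rho,\qquad|C-\kappa/4|\le2\kappa\rho^2 .
$$

In the box, $p=-\beta_2(M-\frac12)^2-\gamma_2(C-\kappa/4)=O(\rho^2)$. By (11), $c\varepsilon\le\dot C\le L\varepsilon$. So the phase lasts $O(\rho^2/\varepsilon)$, and the exit is not through the bottom.

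Since $C$ increases, $p\le-2\beta_2\rho^2$ whenever $|M-\frac12|=2\rho$. So the exit is not through $M=\frac12+2\rho$. Once $C\ge\kappa(\frac14+\rho^2)$ we have $\dot M\le-\beta_2\rho^2/2$, so the orbit leaves within time $O(1/\rho)$, before it can reach the top.

Thus the exit is at $M=\frac12-2\rho$, with $-v\asymp\rho^2$. The exit point lies in $\mathcal L$, with $v<-\theta$ and $X\le\frac12-\rho$.

**Phase 5: remission.** Begin at any point of $\mathcal L$ with $X_\sharp\le X\le\frac12-\rho$ and $v\le-\theta$. The phase lasts until $v=0$, possibly forever. Throughout, $X$ decreases and $M\le X$, so the orbit stays in $\mathcal L$. By (S+), $v\le-\theta$ until $X=X_\sharp$, which takes time $O_\rho(\log\frac1\varepsilon)$.

If the phase ends, then at its endpoint $X<X_\sharp$ and $\dot v\ge0$, so $G(X)<0$. Either the endpoint is a start point, or Lemma 8 shows that $M<X_\sharp$ forever after.

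A *lap* is a complete passage through Phases 1–5. Call $P(M)$ a *middle equilibrium* if $X_\sharp<M<\frac12$. In that case $(1+\rho)X_\sharp<M<\frac12-\rho_0$.

At every point of every phase, at least one of $X\le(1+\rho)X_\sharp$, $|v|\ge\theta$, $M\ge\frac12-2\rho$ holds. Together with Lemma 8, this gives:

**(V)** Once an orbit enters this sequence of phases, it stays outside a fixed neighbourhood of every middle equilibrium.

## 6. Periodic orbits

**Proposition 9.** Every periodic orbit $\Gamma$ consists of exactly one lap and surrounds exactly the middle equilibria. If such an orbit exists, then $\alpha_-<\alpha_1<\alpha_*$.

*Proof.* Let $e=P(M_e)$ be any equilibrium surrounded by $\Gamma$. One exists by Lemma 4. The line $y=y_e$ meets $\pi\Gamma$ on both sides of $\pi e$. By (7) there are points $z^\pm\in\Gamma$ with

$$
z^+:\ M\ge M_e,\ C\ge C_e,\ x>x_e;\qquad z^-:\ M\le M_e,\ x<x_e .
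$$

*Step 1: $M_e<\frac12-\rho_0$.* Otherwise $M_e>\frac12+\rho_0$. At $z^+$ we then have

$$
p\le-c(M-M_e)-\gamma_2(C-C_e)<0,\qquad|G(M)|\le L(M-M_e),
$$

so $z^+\notin\mathcal K$. Follow the orbit backward. By Lemma 7, while $M\ge\frac12+\rho$ it stays outside $\mathcal K$, with $p<0$ and $\dot M<0$. So $M\ge M_e$ at all earlier times, and $|p|$ grows exponentially as $t\to-\infty$. This is impossible.

*Step 2: the lowest point.* Let $z_1$ minimise $x$ on $\Gamma\cap\{M\le\frac12\}$, and let $M_1$ be its $M$-coordinate. Comparison with $z^-$ gives $x<x_e$ at $z_1$.

If $M_1=\frac12$, then $p\ge\Psi(\frac12)-\Psi(M_e)\ge c$. So $\dot x,\dot M>0$, which contradicts minimality. Hence $M_1<\frac12$, $p=0$ and $\dot p\ge0$. It follows that $X=M_1<M_e$ and $G(M_1)<0$. Let $M'\le M_e$ be the first zero of $G$ above $M_1$.

*Step 3: $z_1$ is a start point.* If $M'\le X_\sharp$, Lemma 8 gives $M<M'$ on all of $\Gamma$. This fails at $z^+$, so $M'>X_\sharp$.

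Suppose $M_1\ge X_\sharp$, and follow the orbit backward from $z_1\in\mathcal K$. While $|v|\le\theta$ and $M\le M'$, it lies in $\mathcal L$ with $M_1\le X\le\frac12-\rho$; the lower bound holds by minimality. By (S+), $|v|$ cannot reach $\theta$ in backward time. By Lemma 7 the orbit stays in $\mathcal K$, so $M$ cannot reach $M'$. Again $M<M'$ on all of $\Gamma$, a contradiction.

Thus $M_1<X_\sharp<M'$, and $z_1$ is a start point. Since $G(X_\sharp)<0$, (G1) gives $\alpha_1<\alpha_*$.

*Step 4: laps.* By periodicity no phase lasts forever, so $\alpha_1>\alpha_-$ by (P). Each Phase 5 ends with $M_1\le X<X_\sharp$, hence at a start point. The only points of a lap with $v=0$ and $M<\frac14$ are its endpoints. So one period, beginning at $z_1$, consists of a whole number $n\ge1$ of laps.

Let $P(\bar M)$ be any middle equilibrium, with projection $(\bar x,\bar y)$. At a point of $\Gamma$ with $x=\bar x$ we have $M\ne\bar M$, since otherwise $p=G(M)=0$. By (7), $y-\bar y=\Delta E-\Delta M$ has the sign of $\bar M-M$.

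So the points of $\Gamma$ projecting to the ray $\{x=\bar x,\ y>\bar y\}$ are exactly those in $\mathcal L$ with $X=\bar M$ and $v<0$. Each lap contains exactly one, in Phase 5, and every crossing has $\dot x<0$.

Hence $\pi\Gamma$ winds $n$ times around $(\bar x,\bar y)$. It is a Jordan curve, so $n=1$ and $\Gamma$ surrounds $P(\bar M)$. Conversely, Steps 1 and 3 show that every surrounded equilibrium is a middle one. ∎

**Proposition 10.** Every periodic orbit satisfies $\oint D\,dt\le-c/\varepsilon$.

*Proof.* Since $\oint v\,dt=0$, we may integrate the bounded function $D-v$ instead.

- Phase 3 contributes at most $-c/\varepsilon+O(1)$, by (16).
- Phase 4 contributes $O(\rho^2/\varepsilon)$.
- Phase 2 and the part of Phase 5 with $X\ge X_\sharp$ contribute $O_\rho(\log\frac1\varepsilon)$.

Two arcs remain: Phase 1 and the end of Phase 5. On each, $X$ is monotone, $X\le(1+\rho)X_\sharp$, and $G(X)<0$. By (13) there is a constant $c_0>0$ such that $D-v<0$ where $X\le c_0\varepsilon$. On the parts with $X\ge c_0\varepsilon$ we have $\int|v|\,dt=O_\rho(1)$.

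In Case II, $\sigma|G(X)|\ge c\rho^{10}$ on these parts. By (14) they last $O_\rho(1)$.

In Case I, (12) gives $D-v\le L|v|$ where $X\le\varepsilon(m_*-\rho)$. On the rest we have $X\in W_0$ and $\Theta_0(X)=O(\rho)$. There $\sigma|G(X)|\ge c\varepsilon$, so by (14) the duration is $O(1/\varepsilon)$. The contribution is therefore at most $L\rho/\varepsilon+O_\rho(1)$.

Altogether,

$$
\oint D\,dt\le-\frac{c-L\rho}\varepsilon+O_\rho\Big(\log\frac1\varepsilon\Big).
$$

Fix $\rho$ small, and then take $\varepsilon$ small. ∎

### Proof of Theorem 1(a)

A lap lasts at least $c/\varepsilon$. So Lemma 5 and Proposition 10 give the bound on the multipliers. In particular, every periodic orbit is orbitally asymptotically stable.

Suppose there were two. They surround the same nonempty set of equilibria, so their projections are nested. By Lemma 4, the closed annulus between them lifts to a connected, compact, invariant subset of $\mathcal A$ without equilibria.

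By (C1), this set is covered by the basins of periodic orbits. These basins are open and disjoint, and at least two of them meet the set. This contradicts connectedness. ∎

### Proof of Theorem 1(b)

Necessity is part of Proposition 9. If $c_*>0$, then $\alpha_*<\alpha_0$, so the two conditions coincide.

For sufficiency, assume $\alpha_-<\alpha_1<\min(\alpha_0,\alpha_*)$. Then $G>0$ on $[\frac12,1]$, and $G<0$ on $[0,X_\sharp]$ by (G1) and (G2). So all positive equilibria are middle ones.

At $P_0$, one eigenvalue is $-\beta_1$. The other two belong to the $(M,C)$-block of the Jacobian of (1). This block has positive off-diagonal entries, negative trace, and determinant

$$
\gamma_2G(0)/(\varepsilon\beta_1).\tag{18}
$$

Since $G(0)<0$, the block has a positive eigenvalue with a positive eigenvector. Hence a branch of the unstable manifold of $P_0$ lies in $\mathcal A'$ and contains a start point. We follow this orbit.

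If Phase 3 lasted forever, (C1) would give a periodic orbit in $\{M>\frac12\}$, contrary to Proposition 9. If Phase 5 lasted forever, Lemma 3 would give $\int^\infty|v|\,dt<\infty$. This contradicts (14), because $\sigma|G(X)|$ has a positive lower bound for $X\le X_\sharp$.

So the orbit performs laps forever. By (V) and Lemma 3, its limit set contains no equilibrium. By (C1), that limit set is a periodic orbit. ∎

### Proof of Theorem 1(d)

Fix $\alpha_1\in(\alpha_-,\alpha_0)$; constants may now depend on $\alpha_1$. Then (H) holds for some $\eta$, and Case II holds for small $\rho$.

The start point has $x=O_\rho(\varepsilon)$, and fixing one value of $\rho$ gives $\min_\Gamma x=O(\varepsilon)$. Phase 3 reaches $M=1+o(1)$, while $\dot M<0$ for $M\ge1+L\varepsilon$ by (11). Hence $\max_\Gamma M\to1$.

For the period, first consider the arc of $\Gamma$, if any, on which $X\le c_1\varepsilon$, for a small constant $c_1$. There

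$$
\dot y=-\beta_1y+\varepsilon\alpha_1+O(c_1\varepsilon).
$$

Since $\alpha_1/\beta_1<\kappa$, after time $O(\log\frac1\varepsilon)$ on this arc we have $E\le y\le\varepsilon(\kappa-c)$. From then on $v\ge c$, by (13). Before then $v\ge-L$. So the arc lasts $O(\log\frac1\varepsilon)$.

By (14), the parts with $c_1\varepsilon\le X\le(1+\rho)X_\sharp$ last $O_\rho(1)$. Writing $T_3$ for the duration of Phase 3, we get

$$
\varepsilon T=\varepsilon T_3+O(\rho^2)+o(1).
$$

In Phase 3, $G(M)\ge c$. Using $C$ as the integration variable in (17) gives

$$
\varepsilon T_3\to\kappa\int_{1/2+\rho}^1\frac{2M-1}{G(M)}\,dM .
$$

Now let $\rho\to0$. ∎

## 7. Global convergence: proof of Theorem 1(c)

**The equilibria.** If $\alpha_1>\alpha_0$, then $P_0$ is a sink by (18). If $\alpha_1<\alpha_0$, Lemma 3 shows that $P_0$ is not in the limit set of any solution with $x>0$.

At a positive equilibrium, Lemma 5 and (6) give one negative eigenvalue, and two others whose sum is $D$ and whose product has the sign of $G'$. By (S+), (S−) and (11), $D>0$ at middle equilibria and $D<0$ at the others. So each positive equilibrium is hyperbolic and is of one of three types.

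- It has $G'>0$ and is not a middle equilibrium. Then it is a sink.
- It has $G'>0$ and is a middle equilibrium. We call it a *source*. Its stable manifold is one-dimensional and, by Perron–Frobenius, tangent to a vector with signs $(+,+,-)$. By Lemma 4(1), no nonconstant orbit in $\mathcal A$ converges to it.
- It has $G'<0$. We call it a *saddle*. Its unstable manifold is one-dimensional.

Since $G'$ is convex, there is at most one saddle $S=P(M_S)$. If $M_S\le X_\sharp$, then (G1) and (G2) would give $G(0)>0>G(\varepsilon m_*)$. That is the excluded case $\alpha_0<\alpha_1<\alpha_*$. Hence $M_S>X_\sharp$.

**Lemma 11.** If a nonconstant orbit in $\mathcal A$ tends to $S$ as $t\to-\infty$, then $S$ is not in its forward limit set.

*Proof.* Suppose first that $M_S<\frac12$. The unstable eigenvalue at $S$ exceeds $D\ge c\rho$, so $G(M)$ decays at least at rate $c\rho$ as $t\to-\infty$. If the orbit were in $\mathcal K$ at a very negative time, Lemma 7 would keep it there at all earlier times, with $\frac d{dt}\log|G(M)|=O(\sqrt\varepsilon)$. So it is outside $\mathcal K$ at all very negative times.

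As long as $|v|\le\theta$ and $|\log(X/M_S)|\le\rho/2$, (S+) and Lemma 7 keep the orbit outside $\mathcal K$ and give $\frac d{dt}|v|\ge c\rho|v|$. On this time interval $\int|v|\,dt=O(\theta/\rho)=O(\rho^2)$. So $|v|$ reaches $\theta$ at a point where

$$
X=M_S(1+O(\rho^2)),\qquad y=\kappa M_S(1-M_S)+O(\rho^2)\le\kappa(\tfrac14-\tfrac12\rho_0^2).
$$

The orbit thus enters Phase 2 or Phase 5, and (V) applies.

Suppose now that $M_S>\frac12$, so that $M_S>\frac12+\rho_0$. Until it first reaches $M=\frac12+\rho$, the orbit lies in $\mathcal K$. Otherwise Lemma 7 would make $|p|$ unbounded in the past. By (11), $\dot C\ne0$ on this time interval.

If the orbit never reaches $M=\frac12+\rho$, then $C$ is strictly monotone and cannot approach its value at $S$ again.

Otherwise (17) holds up to that time, and the orbit continues through Phases 4 and 5, exactly as at the end of Phase 3. It then either stays in $\{M\le X_\sharp\}$ eventually, or reaches a start point. In the latter case (P) shows that $M$ eventually stays above the largest zero of $G$ in $(0,1)$. That zero exceeds $M_S$, because $G'(M_S)<0<G(1)$. ∎

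We use the Butler–McGehee lemma [10, Ch. 1]: if a compact limit set properly contains a hyperbolic equilibrium, then it contains other points of both the stable and the unstable manifold of that equilibrium.

Let $\Lambda\subset\mathcal A$ be the limit set of a solution with $x>0$.

Suppose $S\notin\Lambda$. If $\Lambda$ contains a sink, it equals that sink. If it contains a source, it equals that source, by the Butler–McGehee lemma. Otherwise $\Lambda=\Gamma$, by (C1) and part (a).

Suppose $S\in\Lambda$ but $\Lambda\ne\{S\}$. Then $\Lambda$ contains a nonconstant orbit emanating from $S$. By Lemma 11 and the previous paragraph, this orbit converges to a sink or to $\Gamma$; it cannot converge to a source because it lies in $\mathcal A$. So $\Lambda$ meets the open basin of that sink or of $\Gamma$, and therefore equals that sink or $\Gamma$. This is a contradiction.

Hence every solution converges to an equilibrium or to $\Gamma$.

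Finally, suppose $\Gamma$ exists. Then (b) and the hypotheses of (c) give $\alpha_-<\alpha_1<\min(\alpha_0,\alpha_*)$. All positive equilibria are middle ones, and there is no sink. The complement of the basin of $\Gamma$ consists of the $E$-axis and finitely many stable manifolds of dimension at most two. It therefore has measure zero. ∎
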